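\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal noise for quantum coherence and the limits of persistent Rabi oscillations in a Josephson flux qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the highest spectral peak that a classical noise obeying detailed balance can induce in a weakly damped qubit. The noise may be arbitrarily strong, colored and non-Gaussian. First, for equal relaxation and dephasing rates $\Gamma$, the peak cannot exceed $F_*Z_{eq}^2/\Gamma$ in the limit of a well-resolved line. Here $Z_{eq}$ is the equilibrium polarization and $F_*=\max_{p>0}p/[(1+p)(1+2p)(1+3p)]\approx0.0763$. Gaussian white noise attains this value and is therefore optimal. Second, an explicit bound of order $1/\Gamma$ holds away from the harmonics of any periodic drive, also for unequal rates and without the rotating-wave approximation. The noise-induced Rabi peak reaches this order when the drive is detuned, while at resonance white noise falls short by a factor of order $(\Omega_R/\Gamma)^2$ or more.
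\end{abstract}
\maketitle

\section{Introduction}

The free precession and the Rabi oscillations of a qubit are transients, which relaxation and dephasing remove from the stationary state. A classical noise can keep exciting them. Omelyanchouk \emph{et al.}~\cite{source} found this in simulations of a flux qubit. Noise produced a peak at the level splitting in the spectrum of the off-diagonal density matrix elements and, under an ac drive, a peak at the Rabi frequency $\Omega_R$ in the spectrum of the populations. Both peaks passed through a maximum as the noise intensity grew. At the intensity tested, giving the noise a finite correlation time lowered them. The simulations were later extended to two qubits~\cite{multi}.

Related problems have been solved for prescribed noises. White-noise excitation of the Bloch equations and its saturation are the basis of stochastic NMR~\cite{Ernst,BWE}. Resonance fluorescence has been calculated for any finite Markov noise in the transition energy, to lowest order in the excitation~\cite{BM}. Optimization has also been considered, for deterministic pulses~\cite{Lapert} and for Rabi oscillations stabilized by feedback~\cite{Vijay}. Finally, there are general bounds on the spectral peaks of Markov processes in terms of the spectral gap, the entropy production or the number of states~\cite{Dechant,Jia}. None of these results tells us which noise induces the highest peak, or whether a highest peak exists.

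\subsection{How much coherence can classical noise induce?}

In this paper we answer this question for noise sources obeying detailed balance. They include the white and colored noises of Ref.~\onlinecite{source}, strongly coupled two-level fluctuators, and ensembles of interacting fluctuators with any distribution of switching times. Such sources can kick the qubit through large angles, tilt its axis and retain memory for longer than $1/\Gamma$, so their effect is not determined by their spectral density.

Our main result, Eq.~(\ref{main}), is that for equal relaxation and dephasing rates and a well-resolved line \emph{none of them does better than white noise of the right intensity}. A second bound, Eq.~(\ref{general}), has a larger constant but holds for all parameters and all periodic drives. It limits the phase memory of persistent Rabi oscillations. We also show that a detuned drive brings the Rabi peak within a constant factor of these limits. All results are derived analytically.

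\section{Model used}

We take the Hamiltonian of Ref.~\onlinecite{source},
$$\hat H=-\frac{\Delta}{2}\hat\sigma_x-\frac{\epsilon_0+\epsilon_1(t)+\xi(t)}{2}\hat\sigma_z ,$$
with a drive $\epsilon_1(t)$ of period $2\pi/\omega_d$ and a classical noise $\xi(t)$. The level splitting is $\Omega=(\Delta^2+\epsilon_0^2)^{1/2}$. In the static eigenbasis, the Bloch vector $r=(X,Y,Z)$ obeys
\begin{gather}
\dot r=h\times r-G(r-Z_{eq}e_z),\qquad G={\rm diag}(\Gamma_\phi,\Gamma_\phi,\Gamma_r),\label{bloch}\\
h=-\Omega e_z+[\epsilon_1(t)+\xi(t)]\,\frac{\Delta e_x-\epsilon_0e_z}{\Omega}.\label{field}
\end{gather}
As usual, $\Gamma_\phi\ge\Gamma_r/2>0$. Any two solutions approach each other at least at the rate $\gamma=\min(\Gamma_r,\Gamma_\phi)$, so each realization of the noise has a unique steady solution. It is proportional to $Z_{eq}$, and we put $Z_{eq}=1$ in the derivations. Then $|r|\le1$, because on the unit sphere $r\cdot\dot r=-(1-Z)[\Gamma_\phi(1+Z)-\Gamma_rZ]\le0$.

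For a unit vector $m$, let $S_m(\omega)$ be the Fourier transform of the correlation function of $x=m\cdot r$, averaged over a drive period. Away from the harmonics of the drive,
\begin{equation}
S_m(\omega)=\lim_{T\to\infty}\frac1T\,\E\Big|\int_0^Te^{i\omega t}x(t)\,dt\Big|^2,\label{Sdef}
\end{equation}
where $\E$ averages over the noise. The choices $m=e_x$ and $m=e_z$ give $S_X$ and $S_Z$.

\subsection{Equilibrium noise}

Let $\xi(t)$ be any function of a stationary, irreducible Markov chain $\eta_t$ with finitely many states. We require only that its rates $k_{ij}$ and probabilities $\pi_i$ satisfy detailed balance,
$$\pi_ik_{ij}=\pi_jk_{ji}.$$
For scalar, vector or matrix functions of the state we write
$$\av f=\sum_i\pi_if_i,\qquad\|f\|^2=\av{|f|^2},\qquad(\Lambda f)_i=\sum_jk_{ij}(f_i-f_j).$$
Dot products involve no complex conjugation. Detailed balance makes $\Lambda$ self-adjoint and nonnegative, with
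\begin{equation}
\cE(f)\equiv\av{f^*\!\cdot\Lambda f}=\frac12\sum_{ij}\pi_ik_{ij}|f_i-f_j|^2,\qquad
|\av{g\cdot\Lambda f}|^2\le\cE(g)\cE(f).\label{CS}
\end{equation}

By an \emph{equilibrium noise} we mean such a process, or a limit of such processes in which $\int_0^t\xi\,dt'$ converges in law, uniformly on finite intervals. Fast telegraph noise gives white noise in this way. Sums of independent telegraph noises give Ornstein--Uhlenbeck noise and $1/f$ noise with Lorentzian cutoffs. White noise is accordingly understood in the Stratonovich sense.

It is enough to prove the bounds for finite chains. Indeed, a rotation about the noise axis through the angle $\int\xi\,dt$ removes $\xi$ from Eq.~(\ref{bloch}) and leaves coefficients that are continuous in this angle. Since the remote past is forgotten at the rate $\gamma$, the correlation functions converge in the above limit. The spectral measures then converge weakly, and a continuous upper bound on their densities in an open frequency interval passes to the limit.

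\subsection{Rotating frame}

Consider the optimal point $\epsilon_0=0$, a drive $\epsilon_1=2\Omega_1\cos\omega_dt$, and white noise with $\E\,\xi(t)\xi(t')=2D\delta(t-t')$. In the rotating-wave approximation, Eq.~(\ref{bloch}) holds with
\begin{equation}
h=\Omega_1e_x+(\omega_d-\Omega)e_z+\zeta(t),\label{rwa}
\end{equation}
and $\Omega_R=[\Omega_1^2+(\omega_d-\Omega)^2]^{1/2}$. Here $\zeta=(\zeta_x,\zeta_y,0)$ is Gaussian, with $\E\,\zeta_\alpha(t)\zeta_{\alpha'}(t')=D\delta_{\alpha\alpha'}\delta(t-t')$.

We can treat the driven and undriven qubits together by considering fields of the form
\begin{equation}
h_{\eta_t}+\zeta(t),\qquad h_i\cdot e_y=0,\quad h_i\cdot l\ge\Omega_0>0\quad\text{for all }i.\label{class}
\end{equation}
Here $l$ is a fixed unit vector in the $xz$ plane, $\zeta$ is independent of $\eta$, and $D\ge0$. Without a drive, Eq.~(\ref{field}) has this form \emph{exactly}, for any static bias, with $\zeta=0$, $l=-(\epsilon_0e_x+\Delta e_z)/\Omega$ and $\Omega_0=\Delta$. Equation~(\ref{rwa}) has it with $l=e_x$ and $\Omega_0=\Omega_1$, even if the detuning is an arbitrary function of $\eta_t$.

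\section{Spectral densities}

Write $L_hf=h\times f$ for vectors and $L_hM=[h\times,M]$ for matrices. Both operators are antisymmetric. Let $d>0$ be the distance from $\omega$ to the nearest integer multiple of $\omega_d$, with $d=|\omega|$ if there is no drive.

The Fourier transform of the expected future signal, given the present values of $r$ and $\eta$, is an affine function $g=a_\eta\cdot r+b_\eta$. For the field (\ref{field}), the backward Kolmogorov equation gives
\begin{equation}
(G+\Lambda+L_h-\partial_t-i\omega)\,a=m,\qquad(\Lambda-\partial_t-i\omega)\,b=\Gamma_r\,e_z\cdot a.\label{ab}
\end{equation}
These equations have unique periodic solutions, the first because $G\ge\gamma$ and the second because $\Lambda$ has real eigenvalues and $d>0$.

\subsection{Finite phase memory for any drive}

We first show that for every equilibrium noise and every periodic drive,
\begin{equation}
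\boxed{\,S_m(\omega)\le Z_{eq}^2\left(\frac1\gamma+\frac{\Gamma_r^2}{\gamma^2d}\right).}\label{general}
\end{equation}

We use the martingale decomposition familiar from Ref.~\onlinecite{KV}. In this subsection $\|\cdot\|^2$ and $\cE$ include an average over the drive period. By Eq.~(\ref{ab}), $e^{i\omega t}g+\int_0^te^{i\omega t'}x\,dt'$ is a martingale. Its first term is bounded, so Eq.~(\ref{Sdef}) equals the mean sum of its squared jumps per unit time. Since $|r|\le1$,
$$S_m=\overline{\E\sum_jk_{\eta j}\big|(a_j-a_\eta)\cdot r+b_j-b_\eta\big|^2}\le2\Big[\sqrt{\cE(a)}+\sqrt{\cE(b)}\Big]^2 .$$
Multiplying the equation for $a$ by $a^*$ and taking the real part gives $\gamma\|a\|^2+\cE(a)\le\|a\|$. Next expand $b$ in harmonics of the drive and in eigenvectors of $\Lambda$, with eigenvalues $\lambda\ge0$. Since $\lambda/(\lambda^2+d^2)\le1/(2d)$, we get $\cE(b)\le\Gamma_r^2\|a\|^2/(2d)$. With $\alpha=\gamma\|a\|\in[0,1]$ and $\varrho^2=\Gamma_r^2/(2\gamma d)$,
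$$S_m\le\frac2\gamma\Big[\sqrt{\alpha(1-\alpha)}+\varrho\alpha\Big]^2\le\frac{\big(\varrho+\sqrt{1+\varrho^2}\big)^2}{2\gamma}\le\frac{1+2\varrho^2}{\gamma},$$
which is Eq.~(\ref{general}).

Thus the only sharp lines are at the harmonics of the drive. For equal rates $\Gamma$, a frequency interval on which $d\ge\Gamma$ can carry the weight $\int S_m\,d\omega/2\pi=wZ_{eq}^2$ only if its width is at least $\pi\Gamma w$. Rabi oscillations of appreciable amplitude therefore lose their phase in a time of order $1/\Gamma$.

Some condition like detailed balance is necessary. A chain running one way around a long ring approximates a sinusoid of random phase, which produces an arbitrarily high peak.

\subsection{Conditional moments}

From now on $\Gamma_r=\Gamma_\phi=\Gamma$, as in the simulations of Ref.~\onlinecite{source}, and we put $\Gamma=1$ in the derivations. For the field (\ref{class}), define $z_i=\E[r|\eta=i]$ and $M_i=\E[rr^T|\eta=i]$. They obey stochastic Liouville equations~\cite{Kubo}. By detailed balance, these contain the same $\Lambda$ as the equation for $a$:
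\begin{align}
(1+\Lambda-L_h-\cD)\,z&=e_z,\nonumber\\
(2+\Lambda-L_h-\cD)\,M&=e_zz^T+ze_z^T,\label{mom}\\
(1+\Lambda+L_h-\cD-i\omega)\,a&=m.\nonumber
\end{align}
Here $h=h_i$, and $\cD=\frac D2(L_{e_x}^2+L_{e_y}^2)\le0$ describes $\zeta$. In every state $|z|\le1$ and ${\rm tr}\,M\le1$. Also $|a|\le1$, since $a_i=\int_0^\infty e^{(i\omega-1)t}\,\E[R_t^Tm|\eta_0=i]\,dt$, where $R_t$ is the rotation generated by the field between $0$ and $t$.

The spectrum is $2\,{\rm Re\,Cov}(x,g)$, and $\E g=i\E x/\omega$ is imaginary. Hence
\begin{equation}
S_m(\omega)=2\,{\rm Re}\,\av{m\cdot Ma+b\,m\cdot z},\qquad\|b\|\le1/|\omega| .\label{SM}
\end{equation}

\subsection{Dynamics with white noise}

White noise provides our benchmarks. The undriven case is a calculation of the type known from stochastic NMR~\cite{Ernst,BWE}. At the optimal point, the It\^o form of Eq.~(\ref{bloch}) is
\begin{gather*}
\dot X=\Omega Y-X,\qquad\dot Y=-\Omega X-(1+D)Y-Z\xi,\\
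\dot Z=1-(1+D)Z+Y\xi .
\end{gather*}
Put $q=(2+D)/\Omega^2$. Stationarity of the first and second moments gives
\begin{gather*}
\Omega\,\E XY=\E X^2,\qquad\E Y^2=(1+q)\,\E X^2,\\
D\,\E(Z^2-Y^2)=(2+q)\,\E X^2,\qquad\E|r|^2=\E Z=\frac1{1+D}.
\end{gather*}
The pair $(X,Y)$ is a linear oscillator with a white force of spectral density $2D\,\E Z^2$. Therefore
\begin{equation}
S_X(\omega)=\frac{2D\Omega^2}{|\Omega^2+(1-i\omega)(1+D-i\omega)|^2}\;\frac{D(1+q)+2+q}{(1+D)[D(3+2q)+2+q]}.\label{white}
\end{equation}
Restoring the units, we obtain for $\Omega/\Gamma\to\infty$
\begin{equation}
\frac{\Gamma S_X(\Omega)}{Z_{eq}^2}\to F\Big(\frac D{2\Gamma}\Big),\qquad F(p)=\frac p{(1+p)(1+2p)(1+3p)}.\label{F}
\end{equation}
The function $F$ has a single maximum $F_*=F(p_*)$ for $p>0$, given by
\begin{equation}
12p_*^3+11p_*^2=1,\qquad p_*\approx0.2655,\qquad F_*\approx0.0763.\label{pstar}
\end{equation}

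For the driven qubit (\ref{rwa}), the chain has one state and $S_Z=2\,{\rm Re}\;a\cdot(M-zz^T)e_z$. At resonance, Eqs.~(\ref{mom}) give
$${\rm tr}\,M=e_z\cdot z=\frac{1+D/2}{(1+D)(1+D/2)+\Omega_1^2},\qquad|a|\le\frac1{1+D/2}.$$
Hence, at every noise intensity and every $\omega\neq0$,
\begin{equation}
S_Z(\omega)\le\frac{2\Gamma Z_{eq}^2}{\Omega_1^2}\qquad(\omega_d=\Omega).\label{res}
\end{equation}

Now take $\omega_d-\Omega=\Omega_1$ and $\omega=\Omega_R$, and let $\Omega_1\to\infty$. The precession axis is $n=(e_x+e_z)/\sqrt2$. Dividing Eqs.~(\ref{mom}) by $\Omega_R$ shows that the limits of $z$ and $M$ lie in the kernel of $L_n$, and that of $a$ in the kernel of $L_n-i$. The limits therefore solve the equations projected onto these kernels. On a component with angular momentum $\ell$ and projection $k$ on $n$, the operator $-\cD$ projects to $D[3\ell(\ell+1)-k^2]/8$.

Write $M=Qnn^T+\frac P2(1-nn^T)$ and choose $D=2/3$. The projected equations give
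$$n\cdot z=\frac{\sqrt2}3,\qquad Q+P=\frac13,\qquad Q-\frac P2=\frac4{21},\qquad e_z\cdot a=\frac3{17}.$$
Thus $P=2/21$, and $S_Z=P\,e_z\cdot a$ yields
\begin{equation}
\frac{\Gamma S_Z(\Omega_R)}{Z_{eq}^2}\to\frac2{119}\approx0.0168\qquad(\omega_d-\Omega=\Omega_1,\ D=\tfrac23\Gamma).\label{det}
\end{equation}
Detuning raises the Rabi peak by a factor that grows at least as $(\Omega_1/\Gamma)^2$. The reason is that it polarizes the dressed states, whose populations are equal at resonance.

\section{Optimality of white noise}

We can now state the main result. \emph{For equal rates, any field of the form} (\ref{class}), \emph{any unit vector $m$, and $\kappa\equiv\Gamma/\Omega_0+\Gamma/|\omega|\le1$,}
\begin{equation}
\boxed{\,S_m(\omega)\le\frac{Z_{eq}^2}{\Gamma}\left(F_*+C\kappa^{1/24}\right),}\label{main}
\end{equation}
\emph{where $C$ is an absolute constant.} In particular, $C$ does not depend on the number of states, the rates or the amplitudes of the noise. For the undriven qubit at the optimal point, Eqs.~(\ref{F}) and (\ref{main}) together give
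\begin{equation}
\lim_{\Gamma/\Delta\to0}\ \sup_{\text{equilibrium noises}}\ \sup_{|\omega|>\Delta/2}\frac{\Gamma S_X(\omega)}{Z_{eq}^2}=F_* .\label{sharp}
\end{equation}

The usual secular approximation cannot be used to prove this, because the noise may be stronger and faster than the precession. We first construct a precession axis for each state of the source. We then bound the spectrum by the solution of scalar rate equations, and finally maximize over all such equations.

Below, all $O(\cdot)$ constants are absolute. For a function of the state, $O(\sigma)$ means that its mean modulus $\av{|\cdot|}$ is $O(\sigma)$. Equation~(\ref{SM}) gives $S_m\le2\|a\|+2\kappa\le4$, so we may assume that $\kappa$ is small. We may also assume $D\le60$. Otherwise $\|a\|\le(1+D/2)^{-1}<1/31$, and Eq.~(\ref{main}) follows from $2/31<F_*$.

\subsection{Precession axes}

Call a function \emph{regular} if both $\max_i|f_i|$ and $\cE(f)$ are $O(1)$. Multiplying Eqs.~(\ref{mom}) by $z$, $M$ and $a^*$ and taking real parts shows that these three functions are regular. A fixed polynomial in regular functions and their conjugates is regular, because it is Lipschitz on bounded sets. (This is the standard algebra property of Dirichlet forms~\cite{FOT}.) For any regular test function $\chi$, Eqs.~(\ref{CS}) and (\ref{mom}) give
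\begin{equation}
\av{\chi\cdot L_hz},\quad\av{\chi\cdot L_hM},\quad\av{\chi\cdot(L_h-i\omega)a}\ =\ O(1).\label{weak}
\end{equation}
We will choose test functions that eliminate the unknown noise amplitude.

First take $\chi=(a\cdot a)^*a$. Since $a\cdot L_ha=0$,
\begin{equation}
\av{|a\cdot a|^2}=O(\kappa).\label{null}
\end{equation}

Next introduce the real vector $\beta=-i\,a^*\times a$. It satisfies $L_h\beta=2\,{\rm Im}[a^*\times(L_h-i\omega)a]$. By Eq.~(\ref{weak}), the combined real vector $f=(z,M,\beta)$ obeys $\av{\chi\cdot L_hf}=O(1)$ for every regular $\chi$. Let $l'$ be a unit vector orthogonal to $l$ in the $xz$ plane, and put $U=L_lf$ and $V=L_{l'}f$. Then $L_hf=(h\cdot l)U+(h\cdot l')V$. The regular function $\chi=|V|^2U-(U\cdot V)V$ is orthogonal to $V$, so
$$\Omega_0\,\av{|U|^2|V|^2-(U\cdot V)^2}\le\av{\chi\cdot L_hf}=O(1).$$
The left side contains the determinant of the Gram matrix of $U$ and $V$. The smaller eigenvalue of this matrix is at most the square root of the determinant. Its eigenvector defines, in each state, a unit vector $n_i$ \emph{in the $xz$ plane}, with
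\begin{equation}
\av{|L_nf|^4}=O(\kappa).\label{axis}
\end{equation}
We fix its sign by $n\cdot\beta\ge0$. The nonzero eigenvalues of $L_n$ have modulus at least 1, so $f$ is within $O(\kappa^{1/4})$ of the kernel of $L_n$.

Let $(e_1,e_2,n)$ be a right-handed orthonormal frame and $e_+=(e_1+ie_2)/\sqrt2$. Expand $a=a_+e_++a_-e_+^*+a_0n$. Then $n\cdot\beta=|a_+|^2-|a_-|^2$ and $|a|^4=|\beta|^2+|a\cdot a|^2$. By Eqs.~(\ref{null}) and (\ref{axis}),
$$|a_0|^2+2|a_-|^2=|a|^2-n\cdot\beta\le|a\cdot a|+|n\times\beta|=O(\kappa^{1/4}).$$
With $\sigma=\kappa^{1/8}$, $Q=n\cdot Mn$ and $P={\rm tr}\,M-Q$, we have shown that
\begin{equation}
\begin{gathered}
z=(n\cdot z)\,n+O(\sigma),\qquad a=a_+e_++O(\sigma),\\
M=Qnn^T+\tfrac12P(1-nn^T)+O(\sigma).
\end{gathered}\label{adapt}
\end{equation}
Since $|m\cdot e_+|\le1/\sqrt2$, Eq.~(\ref{SM}) becomes
\begin{equation}
S_m\le\tfrac12\av{P\,\sqrt2|a_+|}+O(\sigma).\label{SP}
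\end{equation}

\subsection{Rate equations}

Let $t$ be an independent, exponentially distributed time with mean $\tau=\kappa^{1/12}<1/4$. Denote the initial and final states of the source by $i=\eta_0$ and $j=\eta_t$, and put
$$R=R_t,\qquad c=n_j\cdot Rn_i,\qquad y=\frac{1-|c|}2\in[0,\tfrac12].$$

The triples $(i,j,c)$ and $(j,i,c)$ have the same distribution. To see this, reverse the paths of $\eta$ and $\zeta$ in time and change the sign of $\zeta_y$. This preserves their law. With $J={\rm diag}(1,-1,1)$ we have $JL_hJ=-L_{Jh}$, so the reversal replaces $R$ by $JR^TJ$. Since $Jn_i=n_i$ in every state, it leaves $c$ unchanged.

It follows that, for any real function $\varphi(c)$, the operator
$$(T_\varphi f)_j=\E[\varphi(c)f_i\,|\,j]$$
is self-adjoint, and that also $(T_\varphi f)_i=\E[\varphi(c)f_j|i]$. It preserves positivity if $\varphi\ge0$. If $|\varphi|\le1$, it increases neither $\av{|f|}$ nor $\|f\|$.

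Averaging an evolution $e^{-tA}$ over $t$ gives $(1+\tau A)^{-1}$. Equations~(\ref{mom}) are therefore exactly equivalent to
\begin{align}
z_j&=\E\big[R\{(1-\tau)z_i+\tau e_z\}\,\big|\,j\big],\nonumber\\
M_j&=\E\big[R\{(1-2\tau)M_i+\tau(e_zz_i^T+z_ie_z^T)\}R^T\,\big|\,j\big],\label{step}\\
a_i&=\E\big[e^{i\omega t}R^T\{(1-\tau)a_j+\tau m\}\,\big|\,i\big].\nonumber
\end{align}
Insert Eq.~(\ref{adapt}), and project the first equation on $n_j$ and the third on $e_{+,i}$. The circular vectors $e_{+,i}$ and $R^Te_{+,j}$ have an overlap of modulus $(1+c)/2\le1-y$. We obtain
\begin{align*}
|n\cdot z|&\le(1-\tau)\,T_{1-2y}|n\cdot z|+\tau+O(\sigma),\\
\sqrt2|a_+|&\le(1-\tau)\,T_{1-y}\sqrt2|a_+|+\tau+O(\sigma).
\end{align*}
Let $\hat z$ and $\hat a$ solve the corresponding equalities without error terms. Iteration gives $0\le\hat z,\hat a\le1$ and
\begin{equation}
|n\cdot z|\le\hat z+O(\sigma/\tau),\qquad\sqrt2|a_+|\le\hat a+O(\sigma/\tau).\label{comp}
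\end{equation}
In terms of $\nu=(1-\tau)/\tau$, $N=\nu(1-T_1)$ and $W=\nu T_y$, the equalities read
\begin{equation}
(1+N+2W)\,\hat z=1,\qquad(1+N+W)\,\hat a=1.\label{rate}
\end{equation}
Note that $N\ge0$ and that $N$ annihilates constants.

In the equation for $M$, the rotation acts on the pair $(Q,P)$ through
$$\mathcal T=\begin{pmatrix}T_{c^2}&T_{(1-c^2)/2}\\T_{1-c^2}&T_{(1+c^2)/2}\end{pmatrix},$$
which preserves positivity and $\av{Q+P}$. The source term contributes at most $2\tau T_{|c|}\hat z+O(\sigma)$ to $Q$, and $T_{|c|}\hat z=(\hat z-\tau)/(1-\tau)\le\hat z$. It contributes at most $2\tau T_{\sqrt{1-c^2}}\,\hat z+O(\sigma)$ to $P$. Averaging Eq.~(\ref{rate}) gives $2\av{W\hat z}\le1$, and $1-c^2=4y(1-y)$, so
$$\av{T_{\sqrt{1-c^2}}\,\hat z}\le\big(4\,\E[y\hat z_i]\big)^{1/2}\le\sqrt{2/\nu}=O(\sqrt\tau).$$
Replacing $1-2\tau$ by $\nu/(\nu+2)$ and $\tau$ by $1/(\nu+2)$ costs only $O(\tau^2)$. Hence, componentwise,
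$$\binom QP\le\frac1{\nu+2}\left[\nu\mathcal T\binom QP+\binom{2\hat z}0\right]+O(\sigma+\tau^{3/2}).$$
Iteration gives $P\le\hat P+O(\sigma/\tau+\sqrt\tau)$, where $(\hat Q,\hat P)$ solves the equality without the error term. This system decouples:
$$(2+N)(\hat Q+\hat P)=2\hat z,\qquad B(\hat Q-\hat P/2)=2\hat z,$$
where
\begin{equation}
B=2+\nu\big(1-T_{(3c^2-1)/2}\big)=2+N+6\nu T_{y(1-y)}.\label{B}
\end{equation}
Now use Eqs.~(\ref{SP}) and (\ref{comp}), with $0\le P,\hat a\le1$ and $\sigma/\tau=\sqrt\tau=\kappa^{1/24}$. The result is
\begin{equation}
S_m\le\mathcal F+O(\kappa^{1/24}),\qquad\mathcal F=\tfrac12\av{\hat a\hat P}=\tfrac23\big\langle\hat a\,[(2+N)^{-1}-B^{-1}]\,\hat z\big\rangle.\label{calF}
\end{equation}

\subsection{The maximum of the peak}

It remains to prove that $\mathcal F\le F_*$. The operators $N$, $W$ and $B$ need not commute, and $W$ need not be positive semidefinite. Write $A[f,f']=\av{fAf'}$ and $A[f]=A[f,f]$ for real scalar functions. We need three properties:
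\begin{equation}
\begin{gathered}
B\ge2,\qquad W[f]\ge-\tfrac14N[f],\\
B[f]\le2\|f\|^2+N[f]+6W[f]\quad\text{if }f\ge0 .
\end{gathered}\label{three}
\end{equation}
The first and third follow from the two forms of Eq.~(\ref{B}). For the second, note that $W[f]=\nu\E[yf_if_j]$ and $N[f]=\frac\nu2\E(f_i-f_j)^2$, and use $yf_if_j\ge-(f_i-f_j)^2/8$.

In this subsection let $p=p_*$, and put
$$s=\frac1{1+3p},\qquad u=(1+2p)\hat z,\qquad v=(1+p)\hat a,$$
$$\Psi=\frac8{3s^2}\big\langle v\,[(2+N)^{-1}-B^{-1}]\,u\big\rangle .$$
Then $\mathcal F=s^2\Psi/[4(1+p)(1+2p)]$, and we must show that $\Psi\le4p+12p^2$.

For any $f$ we have $B^{-1}[u+v]\ge2\av{(u+v)f}-B[f]$. Together with $B\ge2$, this gives
$$4B^{-1}[u,v]=B^{-1}[u+v]-B^{-1}[u-v]\ge2\av{(u+v)f}-B[f]-\tfrac12\|u-v\|^2 .$$
Take $f=s(u+v)/2\ge0$ and apply the third property. Using $4(2+N)^{-1}=2-2N(2+N)^{-1}$ and $1-s=3ps$, we find
\begin{equation}
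\Psi\le3p^2\|u+v\|^2+\tfrac16N[u+v]+W[u+v]-\frac4{3s^2}\Big\langle v\,\frac N{2+N}\,u\Big\rangle.\label{Psi}
\end{equation}
Adding the nonnegative quantity $2W[u-v]+\frac12N[u-v]$ to $W[u+v]$ gives
\begin{equation}
W[u+v]\le3W[u]+3W[v]-2W[u,v]+\tfrac12N[u-v].\label{Wsum}
\end{equation}

The rate equations now eliminate $W$. Put $K=1+N$, $\tilde u=u-1$ and $\tilde v=v-1$. Multiplying each of Eqs.~(\ref{rate}) by $u$ and by $v$ and averaging gives four relations, which can be written as
\begin{align}
W[u]&=p+(p-\tfrac12)\av{\tilde u}-\tfrac12K[\tilde u],\nonumber\\
W[v]&=p+(p-1)\av{\tilde v}-K[\tilde v],\nonumber\\
W[u,v]&=p-(1+p)\av{\tilde u}+(1+2p)\av{\tilde v},\nonumber\\
K[\tilde u,\tilde v]&=(1+2p)\av{\tilde u}-2(1+p)\av{\tilde v}.\label{recip}
\end{align}
Substitute Eq.~(\ref{Wsum}) and the first three relations into Eq.~(\ref{Psi}). The constant term is $4p+12p^2$. The terms linear in $\tilde u$ and $\tilde v$ are
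$$(12p^2+5p+\tfrac12)\av{\tilde u}-(5+p-12p^2)\av{\tilde v}.$$
By Eq.~(\ref{recip}) they equal $\mu K[\tilde u,\tilde v]$, where
$$\mu=\frac{12p^2+5p+\frac12}{1+2p}=\frac{5+p-12p^2}{2(1+p)}.$$
The two expressions for $\mu$ agree precisely when $12p^3+11p^2=1$, which is the condition (\ref{pstar}) for the best white noise.

We are left with $\Psi\le4p+12p^2-\mathcal Q$, where
\begin{align*}
\mathcal Q={}&\tfrac32K[\tilde u]+3K[\tilde v]-\mu K[\tilde u,\tilde v]-3p^2\|\tilde u+\tilde v\|^2\\
&-\tfrac16N[\tilde u+\tilde v]-\tfrac12N[\tilde u-\tilde v]+\frac4{3s^2}\Big\langle\tilde v\,\frac N{2+N}\,\tilde u\Big\rangle .
\end{align*}
This form involves only $N$, and we diagonalize it. Let $u_\lambda$ and $v_\lambda$ be the components of $\tilde u$ and $\tilde v$ along a normalized eigenvector of $N$ with eigenvalue $\lambda\ge0$. Their contribution to $\mathcal Q$ is
\begin{align*}
&\Big[(\tfrac32-3p^2)u_\lambda^2+(3-3p^2)v_\lambda^2-(\mu+6p^2)u_\lambda v_\lambda\Big]\\
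&\qquad+\lambda\Big[\tfrac56u_\lambda^2+\tfrac73v_\lambda^2+\Big(\tfrac23-\mu+\frac{4(1+3p)^2}{3(2+\lambda)}\Big)u_\lambda v_\lambda\Big].
\end{align*}
We have $0.26<p<0.27$ and $1.69<\mu<1.80$. In the first bracket, the diagonal coefficients exceed $1.28$ and $2.78$, while the mixed coefficient has modulus below $2.24$. In the second bracket, the mixed coefficient has modulus below $1.2$ for all $\lambda\ge0$. Both brackets are therefore positive definite. Hence $\mathcal Q\ge0$ and $\mathcal F\le F_*$, and Eq.~(\ref{calF}) proves Eq.~(\ref{main}).

\section{Superconducting flux qubits}

The circulating current of a flux qubit is $I=I_p(\Delta X-\epsilon_0Z)/\Omega$. It has the form $I_p\,m\cdot r$, so our bounds apply to its spectrum. As in Ref.~\onlinecite{source}, this is the spectrum of the quantum expectation value for a given noise waveform. It describes the part of the signal that is reproduced when the waveform is repeated.

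Reference~\onlinecite{source} uses $I_p\Phi_0=200$~GHz, $\Delta=1.4$~GHz and $\Gamma=0.1$~GHz. The optimum $D=2p_*\Gamma\approx0.53\,\Gamma$ corresponds to a flux noise intensity
$$D/(I_p\Phi_0)^2\approx1.3\times10^{-6}\ {\rm GHz}^{-1}.$$
This lies inside the range from $10^{-7}$ to $10^{-4}$~GHz$^{-1}$ in which the maximum was reported. For these parameters Eq.~(\ref{white}) gives $\Gamma S_X(\Omega)/Z_{eq}^2\approx0.076$, already close to $F_*$.

We have not optimized the exponent in Eq.~(\ref{main}) or evaluated $C$. Optimality among all equilibrium noises is therefore an asymptotic statement. At a given finite $\Delta/\Gamma$, the explicit bound is Eq.~(\ref{general}).

\section{Conclusions}

The maximum found numerically in Ref.~\onlinecite{source} for an undriven qubit is a maximum over all equilibrium noises, in the limit of a well-resolved line. For equal relaxation and dephasing rates, no choice of color, statistics or coupling strength raises the peak above the white-noise value $F_*Z_{eq}^2/\Gamma$. For arbitrary rates and periodic drives, Eq.~(\ref{general}) limits the height of every noise-induced line away from the drive harmonics, and with it the phase memory of persistent Rabi oscillations.

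Two constants remain undetermined. One is the sharp constant for $\Gamma_r\ne\Gamma_\phi$. The other is the sharp constant for the Rabi peak of the populations, which Eqs.~(\ref{det}) and (\ref{main}) place between $2/119$ and $F_*$ in the rotating-wave approximation.

\end{document}
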